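\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Renault--Deaconu Action Groupoids and Fractafolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ionescu and Kumjian that the action groupoid of any action of a Renault--Deaconu groupoid is again a Renault--Deaconu groupoid. The proof matches one generating set in each groupoid, and this determines both the algebra and the topology. We also derive their action on the fractafold bundle from a single skew product map.
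\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Ionescu and Kumjian~\cite{IK}. They showed that if the Renault--Deaconu groupoid $\G$ of a local homeomorphism $\sigma$ acts on a space $Z$, then $\sigma$ lifts to a local homeomorphism $\ts$ of $Z$ whose Renault--Deaconu groupoid $\tG$ is isomorphic to the action groupoid $\G*Z$ \cite[Theorem~2.2]{IK}. They applied this to an action which they constructed on a bundle $L$ of the fractal blowups of Strichartz~\cite{Str}; see \cite[Theorem~3.4, Corollaries~3.5 and~3.6]{IK}. We prove all of these statements from the definitions.

The argument in~\cite{IK}, which is the only earlier proof known to us, first shows that $\G*Z$ is \'etale and that the action map is open. It then verifies in turn that a map $\tG\to\G*Z$ is well defined, multiplicative, injective, surjective and bicontinuous. The last verification passes through a local analysis of all the iterates of $\ts$.

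We replace these steps by one observation. A Renault--Deaconu groupoid is determined by the graph $D$ of its map: it is the union of the sets $(D^m)^{-1}D^n$, and its topology is generated by these sets and the range and source maps. The groupoid $\G*Z$ embeds in $Z\times\ZZ\times Z$, and the definition of $\ts$ says precisely that $D*Z$ becomes the graph of $\ts$. The two groupoids and their topologies therefore coincide. No iterate of $\ts$ has to be computed or inverted, and the \'etale property and the openness of the action map come out as consequences. The standing assumptions of~\cite{IK} that the spaces are Hausdorff and that the anchor map is open are not needed.

The two facts about $D$ are not new. That it generates $\G$ is familiar, for instance from the study of cocycles in~\cite{DKM}, and the description of the topology restates part of \cite[Lemma~3.1]{SW}. An earlier isomorphism of the same type, for skew products of higher-rank graphs, is \cite[Theorem~5.2]{KP}. Meyer~\cite{Mey} describes groupoid actions through generators in the much wider setting of groupoid correspondences (see also~\cite{CM}); we do not use that theory.

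Section~\ref{sec:general} contains the background and the general theorem, and Section~\ref{sec:fractafold} treats the fractafold bundle. We close with two examples. The later results of~\cite{IK} on isotropy, orbits, measures and $C^*$-algebras are separate from the main theorem and are not reproved here. Our second example shows that those on invariant measures and traces require a further hypothesis.

\section{Renault--Deaconu groupoids and their actions}\label{sec:general}

In this section we describe a Renault--Deaconu groupoid in terms of the graph of its map and use the description to identify its action groupoids. We first fix notation. No separation or compactness assumptions are made.

For a set $X$, regard $X\times\ZZ\times X$ as a groupoid with unit space $X$ and operations
\[
r(x,k,y)=x,\quad s(x,k,y)=y,\quad (x,k,y)(y,l,z)=(x,k+l,z),\quad (x,k,y)^{-1}=(y,-k,x).
\]
A map $\sigma:X\to X$ determines the subgroupoid
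\[
\G=\G(X,\sigma)=\bigcup_{m,n\ge0}\G_{m,n},\qquad
\G_{m,n}=\{(x,m-n,y):\sigma^m(x)=\sigma^n(y)\}.
\]
For subsets $A$, $B$ of a groupoid, $AB$ denotes the set of all defined products $\gamma\eta$ with $\gamma\in A$ and $\eta\in B$, and $A^0$ denotes the whole unit space. We call
\[
D=\{(\sigma(x),-1,x):x\in X\}
\]
the \emph{graph} of $\sigma$. Since $D^n=\{(\sigma^n(x),-n,x):x\in X\}$, we have
\begin{equation}\label{eq:gen}
\G_{m,n}=(D^m)^{-1}D^n.
\end{equation}

Now let $\sigma$ be a local homeomorphism of a topological space $X$, and write
\[
\G(U,m,n,V)=\G_{m,n}\cap r^{-1}(U)\cap s^{-1}(V).
\]
As in~\cite{IK}, the basic open sets of $\G$ are those $\G(U,m,n,V)$ for which $U$ and $V$ are open and the maps $\sigma^m|_U$, $\sigma^n|_V$ are injective with the same image. The resulting \'etale groupoid is the \emph{Renault--Deaconu groupoid} of $\sigma$~\cite{Dea,Ren}.

\begin{Lemma}[cf.\ {\cite[Lemma~3.1]{SW}}]\label{lem:top}
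The topology of $\G$ is the coarsest one for which every $\G_{m,n}$ is open and $r,s:\G\to X$ are continuous.
\end{Lemma}

\begin{proof}
That coarsest topology is generated by the sets $\G(U,m,n,V)$ with $U$, $V$ arbitrary open sets, so we must show that these are unions of basic sets. Given $(x,m-n,y)\in\G(U,m,n,V)$, shrink $U\ni x$ and $V\ni y$ until $\sigma^m|_U$ and $\sigma^n|_V$ are injective. Then $U\cap\sigma^{-m}(\sigma^n(V))$ and $V\cap\sigma^{-n}(\sigma^m(U))$ define a basic set containing the given point.
\end{proof}

Let $\rho:Z\to X$ be continuous. For $A\subset\G$ put
\[
A*Z=\{(\gamma,z)\in A\times Z:s(\gamma)=\rho(z)\},
\]
topologized as a subspace of $\G\times Z$. A \emph{left action} of $\G$ on $Z$ with \emph{anchor} $\rho$ is a continuous map $\G*Z\to Z$, $(\gamma,z)\mapsto\gamma\cdot z$, satisfying $\rho(\gamma\cdot z)=r(\gamma)$, $\rho(z)\cdot z=z$ and $\gamma\cdot(\eta\cdot z)=(\gamma\eta)\cdot z$. The \emph{action groupoid} is $\G*Z$ with unit space $Z$, where $(\gamma,z)$ has source $z$ and range $\gamma\cdot z$, and
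\begin{equation}\label{eq:ops}
(\gamma,\eta\cdot z)(\eta,z)=(\gamma\eta,z),\qquad (\gamma,z)^{-1}=(\gamma^{-1},\gamma\cdot z).
\end{equation}

\begin{Theorem}[{\cite[Theorem~2.2]{IK}}]\label{thm:main}
Let $\sigma:X\to X$ be a local homeomorphism, and let $\G=\G(X,\sigma)$ act on a topological space $Z$ with anchor $\rho$. Then
\[
\ts(z)=(\sigma(\rho(z)),-1,\rho(z))\cdot z
\]
defines a local homeomorphism of $Z$ with $\rho\circ\ts=\sigma\circ\rho$, and
\begin{equation}\label{eq:Psi}
\Psi(w,k,z)=\big((\rho(w),k,\rho(z)),z\big)
\end{equation}
defines an isomorphism of topological groupoids from $\tG=\G(Z,\ts)$ onto $\G*Z$.
\end{Theorem}

\begin{proof}
The map $\delta:X\to\G$, $\delta(x)=(\sigma(x),-1,x)$, is continuous by Lemma~\ref{lem:top}, because the preimage of $\G_{m,n}$ is $X$ if $n=m+1$ and is empty otherwise. So $\ts(z)=\delta(\rho(z))\cdot z$ is continuous, and $\rho\circ\ts=\sigma\circ\rho$. If $\tau:\sigma(V)\to V$ is a local inverse of $\sigma$, with $V$ open, then $\ts:\rho^{-1}(V)\to\rho^{-1}(\sigma(V))$ has the continuous inverse $w\mapsto\delta(\tau(\rho(w)))^{-1}\cdot w$. Hence $\ts$ is a local homeomorphism.

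Define
\[
\Phi:\G*Z\to Z\times\ZZ\times Z,\qquad \Phi(\gamma,z)=(\gamma\cdot z,k,z)\quad\text{for }\gamma=(x,k,y).
\]
This map preserves ranges and sources, and $k$ is additive. Thus $\Phi$ is a homomorphism which is the identity on units, and so it preserves products and inverses of subsets. Formula~\eqref{eq:Psi} gives a left inverse of $\Phi$. By~\eqref{eq:ops}, the operation $A\mapsto A*Z$ also preserves products, inverses and the unit space. Now $\Phi(D*Z)$ is the graph $\tilde D$ of $\ts$, by the definition of $\ts$. Applying~\eqref{eq:gen} to $\sigma$ and to $\ts$, we obtain
\begin{equation}\label{eq:key}
\Phi(\G_{m,n}*Z)=(\tilde D^m)^{-1}\tilde D^n=\tG_{m,n}\qquad\text{for all } m,n\ge0.
\end{equation}
Therefore $\Phi$ is a groupoid isomorphism onto $\tG$, with inverse $\Psi$.

By Lemma~\ref{lem:top}, the topology of $\G*Z$ is the coarsest for which the sets $\G_{m,n}*Z$ are open and $r(\gamma)$, $s(\gamma)$, $z$ are continuous functions of $(\gamma,z)$. We may replace these three functions by $\gamma\cdot z$ and $z$, since the action is continuous, $r(\gamma)=\rho(\gamma\cdot z)$ and $s(\gamma)=\rho(z)$. By~\eqref{eq:key}, $\Phi$ carries this description to the one that Lemma~\ref{lem:top} gives for $\tG$. Hence $\Phi$ is a homeomorphism.
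\end{proof}

\begin{Corollary}\label{cor:open}
In the setting of Theorem~{\rm\ref{thm:main}}, the groupoid $\G*Z$ is \'etale and the action map is open.
\end{Corollary}

\begin{proof}
The groupoid $\tG$ is \'etale, and $\Phi$ identifies the action map with its range map.
\end{proof}

\section{The action on the fractafold bundle}\label{sec:fractafold}

In this section we realize the fractafold bundle as the set of points which a skew product map eventually sends into a fixed set. The action can then be read off from the groupoid of that map.

Let $F_1,\dots,F_N$ be homeomorphisms of a Hausdorff space $T$, and let $K\subset T$ satisfy $F_i(K)\subset K$ for all $i$. This includes the setting of~\cite{IK}, where the $F_i$ are surjective bi-Lipschitz contractions of a complete metric space and $K$ is their invariant set. Let $W=\{1,\dots,N\}$, let $\sigma$ be the shift on the space $X=W^\infty$ of infinite words, and let $\G=\G(X,\sigma)$. For $x\in X$ and $\omega\in W^n$ write
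\[
x(n)=x_1\cdots x_n,\qquad [\omega]=\{x\in X:x(n)=\omega\},\qquad
F_\omega=F_{\omega_n}\circ\dots\circ F_{\omega_1}.
\]
The \emph{fractafold bundle} is the union $L$ of the subspaces
\[
L_n=\bigsqcup_{\omega\in W^n}[\omega]\times F_\omega^{-1}(K)\subset X\times T,\qquad n\ge0,
\]
with the inductive limit topology and the projection $\pi(x,t)=x$.

Define continuous self-maps $S,S_1,\dots,S_N$ of $X\times T$ by
\[
S(x,t)=(\sigma(x),F_{x_1}(t)),\qquad S_i(x,t)=(ix,F_i^{-1}(t)).
\]
Then $S\circ S_i=\mathrm{id}$ and $S^n(x,t)=(\sigma^n(x),F_{x(n)}(t))$. In particular $S^n$ is injective on each fiber $\{x\}\times T$, and
\begin{equation}\label{eq:levels}
L_n=S^{-n}(X\times K).
\end{equation}
The sets $L_n$ increase because $S$ maps $X\times K$ into itself.

\begin{Lemma}\label{lem:L}
The maps $S$ and $S_i$ restrict to continuous self-maps of $L$. The space $L$ is Hausdorff, and $\pi$ is continuous and open.
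\end{Lemma}

\begin{proof}
By~\eqref{eq:levels}, $S(L_{n+1})\subset L_n$ and $S_i(L_n)\subset L_{n+1}$. So these maps send each level continuously into $L$, which proves the first assertion. The inclusion $L\to X\times T$ is continuous, so $L$ is Hausdorff and $\pi$ is continuous. Finally, $\pi$ is open because $L$ is the union of the products $[\omega]\times F_\omega^{-1}(K)$, on each of which $\pi$ is the projection onto the open set $[\omega]$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~3.4]{IK}}]\label{thm:action}
The formula
\begin{equation}\label{eq:action}
(x,m-n,y)\cdot(y,t)=\big(x,F_{x(m)}^{-1}\circ F_{y(n)}(t)\big),\qquad\text{where }\sigma^m(x)=\sigma^n(y),
\end{equation}
defines an action of $\G$ on $L$ with anchor $\pi$, and the action map is open.
\end{Theorem}

\begin{proof}
Let $\gamma=(x,m-n,y)\in\G_{m,n}$ and $z=(y,t)\in L$. The right side of~\eqref{eq:action} is
\begin{equation}\label{eq:word}
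w=S_{x_1}\circ\dots\circ S_{x_m}\circ S^n(z),
\end{equation}
which belongs to $L$ by Lemma~\ref{lem:L}. Since $S^m(w)=S^n(z)$, the triple $(w,m-n,z)$ lies in the groupoid $\mathcal H=\G(X\times T,S)$. No other point $w'$ over $x$ has this property: it would give $(w,0,w')\in\mathcal H$, hence $S^j(w)=S^j(w')$ for some $j$, whereas $S^j$ is injective on fibers. By this uniqueness, $w$ depends only on $\gamma$ and $z$, and the action identities hold because $\mathcal H$ contains the units and is closed under products.

As $m$, $n$ and $\omega\in W^m$ vary, the open sets $\G([\omega],m,n,X)*L$ cover $\G*L$. On each of them, \eqref{eq:word} is a fixed continuous self-map of $L$ applied to $z$. So the action map is continuous, and it is open by Corollary~\ref{cor:open}.
\end{proof}

\begin{Corollary}[{\cite[Corollaries~3.5 and~3.6]{IK}}]\label{cor:L}
The map $\ts=S|_L$ is a local homeomorphism of $L$ with $\pi\circ\ts=\sigma\circ\pi$, and $\G*L\cong\G(L,\ts)$ as topological groupoids.
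\end{Corollary}

\begin{proof}
Formula~\eqref{eq:word} with $m=0$ and $n=1$ shows that $S|_L$ is the lift in Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}

In this section we look at two iterated function systems, both indexed by $W=\{0,1\}$. The first explains why Lemma~\ref{lem:L} keeps track of the levels $L_n$. The second concerns invariant measures.

\begin{Example}
Let $T=\mathbb R$, $F_j(t)=(t+j)/2$ and $K=[0,1]$, as in \cite[Example~4.1]{IK}. Here $F_{x(n)}(t)=2^{-n}\big(t+\sum_{i=1}^n2^{i-1}x_i\big)$, so~\eqref{eq:levels} gives
\[
L_n=\Big\{(x,t):0\le t+\sum_{i=1}^n2^{i-1}x_i\le2^n\Big\}.
\]
For $n\ge1$ the point $z_n=(0^n10^\infty,-1/n)$ lies in $L_{n+1}\setminus L_n$. The set $\{z_n:n\ge1\}$ meets each level in a finite set and is therefore closed in $L$. In $X\times\mathbb R$, however, $z_n$ converges to $(0^\infty,0)\in L_0$. Thus the topology of $L$ is strictly finer than the relative topology, and continuity of the action on $L$ cannot be obtained simply by restriction from $X\times T$.
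\end{Example}

\begin{Example}
Edgar observed that an affine system can satisfy the open set condition and have a one-point invariant set (\cite[Example~1]{Edg}; see also \cite[Section~5]{MS}). A system of this kind on $\mathbb R^2$ is
\[
F_0(a,b)=\tfrac13(a+b,b),\qquad F_1(a,b)=\tfrac13(a,a+b).
\]
These invertible linear contractions map $(0,1)^2$ into its disjoint subsets $\{a>b\}$ and $\{a<b\}$, so the open set condition holds. The invariant set is $K=\{0\}$, and $F_j(K)=K$ is open in $K$. Consequently $L=X\times\{0\}$, and $\G*L\cong\G$ is the groupoid of the Cuntz algebra $\mathcal O_2$, which has no nonzero trace.

Each cylinder $[j]$ is the range of an open bisection with source $X$. An invariant measure $\mu$ therefore satisfies $\mu(X)=2\mu(X)$ and cannot give $L_0$ mass one. Hence the open set condition does not suffice for the invariant measure and the trace in \cite[Proposition~3.11 and Corollary~3.12]{IK} when the contractions are merely bi-Lipschitz. This has no bearing on the theorems proved above.
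\end{Example}

\end{document}
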